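\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}_q}

\title{Matrix Kloosterman sums via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the optimal bound of Erd\'elyi and T\'oth for matrix Kloosterman sums, using only linear algebra and Weil's bound for the classical sum. The proof gives the constant $4$ in every dimension and shows that the maximum is attained at a scalar matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The subject of this note}

Fix a finite field $\F$ of any characteristic and a non-trivial additive character $\varphi$ of $\F$. For square matrices of any size put $\psi=\varphi\circ\tr$. The matrix Kloosterman sum of $a\in M_n(\F)$ is
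\begin{equation}\label{eq-def}
K_n(a)=\sum_{x\in\GL_n(\F)}\psi(ax+x^{-1})=\sum_{x\in\GL_n(\F)}\psi(x+ax^{-1}).
\end{equation}
For $n=1$ this is Kloosterman's sum. We have $K_1(0)=-1$, and Weil's theorem (\cite{Weil}, see also \cite[Theorem 5.45]{LN}) states that
\begin{equation}\label{eq-weil}
|K_1(\alpha)|\leq 2\sqrt q\qquad\text{for all }\alpha\in\F^*.
\end{equation}

For scalar $a$ the sums \eqref{eq-def} go back to Hodges \cite{Hodges} and were evaluated by Kim \cite{Kim}. Erd\'elyi and T\'oth took up the general case. Their main theorem \cite[Theorem 1.8]{ET} is the estimate
\begin{equation}\label{eq-ET}
|K_n(a)|\ll_n q^{(3n^2-\delta(n))/4}\qquad\text{for all } a\in\GL_n(\F),
\end{equation}
where $\delta(n)\in\{0,1\}$ is the residue of $n$ modulo $2$. It is a key input in the work of El-Baz, Lee and Str\"ombergsson \cite{EBLS} on rational points on expanding horospheres.

The proof in \cite{ET} puts $a$ into Jordan form over an extension field and analyzes the sum on each Bruhat cell. To return to $\F$ it shows that the associated $\ell$-adic cohomology vanishes in high degrees and applies Deligne's theorem on weights. Two later papers give finer information, from which \eqref{eq-ET} can also be recovered. Erd\'elyi, Sawin and T\'oth \cite{EST} describe the cohomology by means of perverse sheaves and Springer fibers. Zelingher \cite{Zel} evaluates the sums in terms of modified Hall--Littlewood polynomials, using Green's theory of the characters of $\GL_n(\F)$ and Kondo's formula for non-abelian Gauss sums.

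Here we prove \eqref{eq-ET} by a direct induction over the field $\F$ itself. The argument uses no cohomology, representation theory, Bruhat decomposition or normal form of $a$. The only result quoted in the proofs is \eqref{eq-weil}.

\subsection{Statement of the results}

Let $\kappa=\max_{\alpha\in\F}|K_1(\alpha)|$. The value $K_1(0)=-1$, the trivial bound and \eqref{eq-weil} give
\begin{equation}\label{eq-kappa}
1\leq\kappa\leq\min(q-1,\,2\sqrt q).
\end{equation}
Define
\begin{equation}\label{eq-B}
B_0=1,\qquad B_1=\kappa,\qquad B_n=\kappa B_{n-1}+(q^n-q)B_{n-2}\quad(n\geq2).
\end{equation}
This sequence is non-decreasing, because $\kappa\geq1$.

\begin{thm}\label{thm-B}
Every $a\in M_n(\F)$ satisfies $|K_n(a)|\leq q^{\binom n2}B_n$.
\end{thm}

An estimate for $B_n$ then gives \eqref{eq-ET}, with an absolute constant and with singular matrices included.

\begin{thm}\label{thm-main}
For every $n\geq1$, every $q$ and every $a\in M_n(\F)$,
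\[
|K_n(a)|\leq 4\,q^{(3n^2-\delta(n))/4}.
\]
\end{thm}

As a bound uniform in $a$, Theorem~\ref{thm-B} is exact.

\begin{thm}\label{thm-sharp}
There is an $\alpha\in\F^*$ such that for all $n\geq1$
\[
|K_n(\alpha I)|=q^{\binom n2}B_n\geq\tfrac13\,q^{(3n^2-\delta(n))/4}.
\]
\end{thm}

\begin{rem}
For matrices with a single eigenvalue, the comparison with a scalar matrix and the constant $4$ are already in \cite[Theorem 1.6]{ET}. For special classes of matrices, such as regular semisimple ones, \cite{ET,EST,Zel} give bounds smaller than \eqref{eq-ET}, and \cite{ET,EST} prove cohomological purity. Those are separate results, and we do not reprove them.
\end{rem}

\subsection{The organization of the note}

The difficulty in an induction on $n$ is that $a$ may have no invariant subspace to induct along. We avoid it by estimating more sums, namely those in which $x$ is prescribed on an arbitrary subspace $U$. Section~\ref{sec-identities} shows that there are two cases. If the prescribed values lie in $U$, the sum is zero or a multiple of a Kloosterman sum of smaller size. If they do not, then $x$ can be prescribed on one more vector at the cost of a factor $|U|$.

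Both cases come from averaging over a group of transvections. Such averaging is a standard device: Li and Hu \cite{LH} apply it with the Borel subgroup to matrix Gauss sums, and Erd\'elyi and T\'oth \cite[Section 2]{ET} apply it with unipotent groups adapted to an invariant subspace of $a$. What is new here is that $U$ need not be related to $a$, and that the averaging is repeated as $U$ grows.

Section~\ref{sec-estimates} proves Theorems~\ref{thm-B} and~\ref{thm-main}. Section~\ref{sec-examples}, which is not needed for the upper bounds, proves Theorem~\ref{thm-sharp} and gives one further example.

\subsubsection*{Notational conventions}
Matrices act on the left on $V=\F^n$. We always use the second expression in \eqref{eq-def}. It does not depend on the basis, so it makes sense for an endomorphism of any $n$-dimensional space. We put $K_0=1$.

\section{Identities for partial sums}\label{sec-identities}

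\subsection{Averaging over transvections}

Fix $a\in M_n(\F)$. For a subspace $U\subset V$ of dimension $r\geq1$ and for $g\in\GL_n(\F)$ let
\[
X(U,g)=\{x\in\GL_n(\F)\,:\,x|_U=g|_U\},\qquad
S(U,g)=\sum_{x\in X(U,g)}\psi(x+ax^{-1}).
\]

\begin{lem}\label{lem-average}
Let $u\in U$. The sum $S(U,g)$ does not change if we keep only those $x$ for which
\begin{equation}\label{eq-condition}
x(gu)\in au+gU.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell$ be a linear form on $V$ that vanishes on $U$, and let $z$ be the map $v\mapsto\ell(v)u$. Then $zU=0$ and $z^2=0$. Hence $I+z$ fixes $U$ pointwise and has inverse $I-z$, so $x\mapsto x(I+z)$ permutes $X(U,g)$. Since $\tr(mz)=\ell(mu)$ for every matrix $m$, this substitution gives
\[
S(U,g)=\sum_{x\in X(U,g)}\psi(x+ax^{-1})\,\varphi\bigl(\ell(xu-x^{-1}au)\bigr).
\]
Now average over all such $\ell$. The mean of the last factor is $1$ if $xu-x^{-1}au\in U$, and $0$ otherwise. Applying $x$ to this condition turns it into \eqref{eq-condition}, because $xu=gu$ and $xU=gU$.
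\end{proof}

\begin{rem}
Condition \eqref{eq-condition} says that $x^2u\equiv au$ modulo $xU$. It is a part of the equation $x^2=a$ for the critical points of $\tr(x+ax^{-1})$. The full equation governs the analogous sums modulo higher prime powers, see \cite{ETZ}.
\end{rem}

\subsection{The two cases}

\begin{pro}\label{pro-grow}
If $gU\neq U$, then $S(U,g)$ is a sum of at most $q^r$ terms of the form $S(U',g')$ with $\dim U'=r+1$.
\end{pro}

\begin{proof}
Choose $u\in U$ with $gu\notin U$ and let $U'=U\oplus\F\,gu$. By Lemma~\ref{lem-average} we need only sum over the disjoint sets
\[
\{x\in X(U,g)\,:\,x(gu)=v\},\qquad v\in au+gU.
\]
There are $q^r$ of them. Each is either empty or equal to $X(U',g')$, where $g'$ is any of its elements.
\end{proof}

\begin{pro}\label{pro-stop}
Assume that $gU=U$. If $aU\not\subset U$, then $S(U,g)=0$. If $aU\subset U$, then
\[
S(U,g)=q^{r(n-r)}\,\psi(g_1+a_1g_1^{-1})\,K_{n-r}(a_2),
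\]
where $g_1=g|_U$, $a_1=a|_U$, and $a_2$ is the map induced by $a$ on $V/U$.
\end{pro}

\begin{proof}
Suppose that $au\notin U$ for some $u\in U$. Then $au+gU=au+U$ is disjoint from $U$, whereas $x(gu)\in U$ for all $x\in X(U,g)$. So \eqref{eq-condition} never holds, and the sum vanishes.

If $aU\subset U$, extend a basis of $U$ to a basis of $V$. Then $a$ and the elements $x$ of $X(U,g)$ have the form
\[
a=\begin{pmatrix}a_1&*\\0&a_2\end{pmatrix},\qquad
x=\begin{pmatrix}g_1&y\\0&h\end{pmatrix},
\]
where $y$ runs over all $r\times(n-r)$ matrices and $h$ runs over $\GL_{n-r}(\F)$. We have $\psi(x+ax^{-1})=\psi(g_1+a_1g_1^{-1})\,\psi(h+a_2h^{-1})$, and summing over $y$ and $h$ gives the formula.
\end{proof}

\subsection{Decomposition along a line}

Fix a non-zero vector $w\in V$ and let $L=\F w$. For $v\neq0$ let $S_v$ be the part of $K_n(a)$ in which $xw=v$. Thus $S_v=S(L,g)$ for any $g$ with $gw=v$, and
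\begin{equation}\label{eq-line}
K_n(a)=\sum_{\xi\in\F^*}S_{\xi w}+\sum_{v\notin L}S_v.
\end{equation}
Proposition~\ref{pro-stop} applies to $S_{\xi w}$ with $g_1=\xi$. Summing over $\xi$ we get
\begin{equation}\label{eq-fixed-line}
\sum_{\xi\in\F^*}S_{\xi w}=
\begin{cases}
q^{n-1}K_1(\alpha)K_{n-1}(a_2)&\text{if }aw=\alpha w\text{ with }\alpha\in\F,\\
0&\text{if }aw\notin L.
\end{cases}
\end{equation}

\section{Estimates}\label{sec-estimates}

\subsection{The proof of Theorem~\ref{thm-B}}

We use induction on $n$. The cases $n=0,1$ hold by definition, so let $n\geq2$. We first claim that for all $g$ and all $U$ of dimension $r\geq1$
\begin{equation}\label{eq-partial}
|S(U,g)|\leq q^{\binom n2-\binom r2}B_{n-r}.
\end{equation}
We prove this by descending induction on $r$.

Suppose that $gU=U$, as is always the case for $r=n$. Then \eqref{eq-partial} follows from Proposition~\ref{pro-stop} and the theorem for $n-r$, since
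\[
r(n-r)+\binom{n-r}2=\binom n2-\binom r2.
\]
If $gU\neq U$, then Proposition~\ref{pro-grow} and the claim for $r+1$ give
\begin{equation}\label{eq-moving}
|S(U,g)|\leq q^r\cdot q^{\binom n2-\binom{r+1}2}B_{n-r-1}=q^{\binom n2-\binom r2}B_{n-r-1}.
\end{equation}
As $B_{n-r-1}\leq B_{n-r}$, this proves the claim.

Now consider \eqref{eq-line}. The first sum is bounded by means of \eqref{eq-fixed-line} and the theorem for $n-1$. The second sum has $q^n-q$ terms, and \eqref{eq-moving} applies to each of them with $r=1$. Therefore
\[
|K_n(a)|\leq q^{n-1}\kappa\,q^{\binom{n-1}2}B_{n-1}+(q^n-q)\,q^{\binom n2}B_{n-2}=q^{\binom n2}B_n,
\]
which completes the induction.\qed

\subsection{The proof of Theorem~\ref{thm-main}}

It remains to estimate the sequence \eqref{eq-B}. We do this by telescoping, much as at the end of the proof of \cite[Theorem 1.6]{ET}. Put
\[
e_n=\frac{3n^2-\delta(n)}4-\binom n2=\frac n2+\Bigl\lfloor\frac{n^2}4\Bigr\rfloor,
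\qquad C_n=q^{-e_n}B_n.
\]
By Theorem~\ref{thm-B} it suffices to show that $C_n\leq4$. We have $C_0=1$, and $C_1=\kappa/\sqrt q\leq2$ by \eqref{eq-kappa}. Since $e_m-e_{m-1}=\frac12+\lfloor m/2\rfloor$ and $e_m-e_{m-2}=m$, the recursion \eqref{eq-B} becomes
\begin{equation}\label{eq-C}
C_m=\frac{\kappa}{\sqrt q}\,q^{-\lfloor m/2\rfloor}C_{m-1}+(1-q^{1-m})\,C_{m-2}\qquad(m\geq2).
\end{equation}

Let $n\geq2$ and assume that $C_m\leq4$ for all $m<n$. Then
\[
C_m-C_{m-2}\leq\frac{4\kappa}{\sqrt q}\,q^{-\lfloor m/2\rfloor}\qquad(2\leq m\leq n).
\]
Adding these inequalities for $m\equiv n\pmod 2$ and using $\kappa\leq q-1$, we obtain
\[
C_n\leq C_{\delta(n)}+\frac{4\kappa}{\sqrt q}\sum_{j\geq1}q^{-j}\leq C_{\delta(n)}+\frac4{\sqrt q}.
\]
For $q\geq4$ the right-hand side is at most $2+2$. For $q=3$ we have $\kappa\leq2$, so it is at most $2/\sqrt3+4/\sqrt3<4$. For $q=2$ we have $\kappa=1$, so it is at most $1+2\sqrt2<4$.\qed

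\section{Examples}\label{sec-examples}

\subsection{Scalar matrices and the proof of Theorem~\ref{thm-sharp}}

Let $a=\alpha I$ with $\alpha\neq0$, let $n\geq2$ and let $v\notin L$. By Lemma~\ref{lem-average} the sum $S_v$ may be restricted to those $x$ for which $xv=\alpha w+\gamma v$ with $\gamma\in\F$. Such an $x$ preserves the plane with basis $w,v$ and acts on it by
\[
g_1=\begin{pmatrix}0&\alpha\\1&\gamma\end{pmatrix}.
\]
This matrix is invertible, so all $q$ values of $\gamma$ occur. Moreover $\alpha g_1^{-1}=g_1-\gamma I$, whence $\tr(g_1+\alpha g_1^{-1})=0$. Proposition~\ref{pro-stop} now gives $S_v=q\cdot q^{2(n-2)}K_{n-2}(\alpha I)$. By \eqref{eq-line} and \eqref{eq-fixed-line} the numbers $k_n=q^{-\binom n2}K_n(\alpha I)$ therefore satisfy
\begin{equation}\label{eq-scalar}
k_0=1,\qquad k_1=K_1(\alpha),\qquad k_n=K_1(\alpha)k_{n-1}+(q^n-q)k_{n-2}.
\end{equation}
This is the known recursion for scalar matrices, see \cite{Kim} and \cite[Theorem 1.4]{ET}.

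Orthogonality of characters gives $\sum_{\alpha\in\F}|K_1(\alpha)|^2=q(q-1)$, so $\kappa^2\geq q-1$. The $q-1$ terms with $\alpha\neq0$ add up to $q^2-q-1\geq q-1$, so one of them is at least $1=|K_1(0)|^2$. We may thus choose $\alpha\neq0$ with $|K_1(\alpha)|=\kappa$. The substitution $x\mapsto-x$ shows that $K_1(\alpha)$ is real, say $K_1(\alpha)=\varepsilon\kappa$ with $\varepsilon=\pm1$. Comparing \eqref{eq-scalar} with \eqref{eq-B} we find $k_n=\varepsilon^nB_n$, which is the equality in the theorem.

For the inequality, note that $C_m\geq(1-2^{1-m})C_{m-2}$ by \eqref{eq-C}. Hence for even $n$
\[
C_n\geq 1-\bigl(\tfrac12+\tfrac18+\tfrac1{32}+\cdots\bigr)=\tfrac13.
\]
For odd $n$ we use $C_1^2=\kappa^2/q\geq\frac12$ to get
\[
C_n\geq C_1\Bigl(1-\bigl(\tfrac14+\tfrac1{16}+\cdots\bigr)\Bigr)=\tfrac23\,C_1>\tfrac13.
\]
This proves Theorem~\ref{thm-sharp}.\qed

\subsection{Singular matrices}

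If $a$ is singular, choose $w$ in its kernel. For $v\notin L$ the condition \eqref{eq-condition} in the sum $S_v$ reads $xv\in xL$, which no invertible $x$ satisfies. So only the first sum in \eqref{eq-line} remains, and $K_n(a)=-q^{n-1}K_{n-1}(a_2)$. For nilpotent $a$ this step can be repeated $n$ times. It gives $K_n(a)=(-1)^nq^{\binom n2}$, which is \cite[Theorem 1.2]{ET}.

\end{document}
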